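# No smooth Julia sets for regular polynomial automorphisms of $\mathbb C^k$

Claude

*Autonomous unpublished manuscript*

**§0. Introduction.** In one variable, a theorem of Fatou singles out the power maps and the Chebyshev maps as the polynomials whose Julia sets are smooth. Bedford and Kim [BK1] showed that these maps have no counterpart in $\mathbb C^2$: for a polynomial automorphism of positive entropy, neither $J^+$ nor $J^-$ is a $C^1$ manifold, with or without boundary. Here we take up the same question in $\mathbb C^k$.

Let $f$ be a polynomial automorphism of $\mathbb C^k$ of degree $d\ge2$, and let $I^\pm$ be the indeterminacy sets of $f^{\pm1}$ in $\mathbb P^k$. Following Sibony [Si], $f$ is called *regular* if $I^+\cap I^-=\emptyset$. These maps, also known as Hénon–Sibony maps, are the standard generalization of the Hénon family. By [FM], every automorphism of $\mathbb C^2$ of positive entropy is conjugate to one of them. Let $K^\pm$ be the set of points with bounded forward/backward orbit. The Julia sets are $J^\pm:=\partial K^\pm$.

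The theorem of [BK1] has been sharpened twice. The Julia sets are not semianalytic [BK2], and Cantat and Dujardin [CD] proved that a complex slice of $J^\pm$ is never a smooth, or even rectifiable, curve. These results are two-dimensional. The arguments of [BK1] and [CD] use the fact that the Green function is pluriharmonic off $K^+$, together with an algebraic computation in the Friedland–Milnor normal form. For $k\ge3$ no such normal form is known, and pluriharmonicity fails unless $I^-$ is a point. Other rigidity properties of $J^+$ have been extended to $\mathbb C^k$ (see [DS1], [V]), but we know of no earlier result on smoothness there.

We prove the following. Submanifolds are embedded, of pure dimension, and without boundary unless stated otherwise.

**Theorem.** *Let $f$ be a regular polynomial automorphism of $\mathbb C^k$, $k\ge2$.*

1. *Neither $J^+$ nor $J^-$ is a submanifold of class $C^{1,\alpha}$, for any $\alpha>0$.*
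2. *If $k\le3$, neither $J^+$ nor $J^-$ is a submanifold of class $C^1$.*
3. *If $I^-$ is a point, then $J^+$ is not a submanifold of class $C^1$, with or without boundary.*

When $k=2$ the set $I^-$ is always a point, so (3) contains the theorem of [BK1]. Since $f^{-1}$ is also regular, it suffices to treat $J^+$.

We do not know whether $C^{1,\alpha}$ can be replaced by $C^1$ when $k\ge4$ and $\dim I^->0$. The proof shows that a $C^1$ example would have a periodic point on $J^+$ with a root of unity among its multipliers. We also do not treat manifolds with boundary when $\dim I^->0$.

The overall plan comes from [BK1]: smoothness forces a multiplier $d^n$ at the points of period $n$, and this is algebraically impossible. Both steps need new arguments. In §2 we obtain the multiplier from the Green measure and a minimum principle. In §4 a residue formula takes the place of the Gröbner basis computation of [BK1]. Multiple fixed points are handled in §5.

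**§1. No boundary and no higher codimension.** We use the following facts from [Si]; see also [GS] and [DS2, §8]. Put $s:=\dim I^-+1$ and $t:=k-s$. The top-degree homogeneous parts of $f$ and $f^{-1}$ vanish on cones $\Lambda^+$ and $\Lambda^-$ in $\mathbb C^k$, of dimensions $t$ and $s$, with $\Lambda^+\cap\Lambda^-=\{0\}$. Let $d_-:=\deg f^{-1}$.

(i) There are continuous plurisubharmonic (psh) functions $G^\pm\ge0$ with
$$\{G^\pm=0\}=K^\pm,\quad G^+\circ f=d\,G^+,\quad G^-\circ f=G^-/d_-,\quad \max(G^+,G^-)=\log^+|z|+O(1).$$

(ii) The closure of $K^+$ in $\mathbb P^k$ is $K^+\cup I^+$. On $U^+:=\mathbb C^k-K^+$ the iterates tend to $I^-$ locally uniformly.

(iii) The iterate $f^n$ is regular of degree $d^n$, with the same $I^\pm$ and $G^\pm$. It has $d^{sn}$ fixed points in $\mathbb C^k$, counted with multiplicity.

(iv) Let $T_\pm:=dd^cG^\pm$. The currents $T_+^s$ and $T_-^t$ are supported on $K^+$ and $K^-$. The measure $\mu:=T_+^s\wedge T_-^t$ is an ergodic invariant probability measure on the compact set $K:=K^+\cap K^-$.

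(v) $T_+^s$ is the only positive closed $(s,s)$-current of mass one on $\mathbb P^k$ supported on $K^+\cup I^+$ [DS1, Theorem 5.5.4].

We write $M:=J^+$ and $\Omega:=\operatorname{int}K^+$. Since $G^+=0$ on $\Omega$, both $T_+^s$ and $\mu$ are supported on $M$. The set $\Omega$ is pseudoconvex, being the interior of the intersection of the sets $\{G^+<\varepsilon\}$.

**Lemma 1.1.** *If $s=1$ and $M$ is a $C^1$ manifold with boundary, then $\partial M=\emptyset$.*

*Proof.* Since $s=1$, $G^+$ is pluriharmonic on $U^+$, so $|z|^2-\log G^+$ is a psh exhaustion of $U^+$. Thus $-\log\operatorname{dist}(\cdot,M)$ is psh off $M$. Dilating about a point $x\in\partial M$, we find that the same holds for the tangent half-space at $x$. Hence $-\log|Pz|$ is psh on some open set, where $P$ is the orthogonal projection with kernel $T_x\partial M$.

If $v$ is complex-orthogonal to $Pz$, the Laplacian of this function at $z$ along $\mathbb Cv$ is $-(|Pv|^2+|P(iv)|^2)/|Pz|^2$. So $Pv=0$, and $T_x\partial M$ is a complex hyperplane.

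It follows that $\partial M$ is a closed complex hypersurface contained in $K^+$. By (ii) and the Remmert–Stein theorem it is algebraic, because $\dim I^+=k-2$. By (v), $[\partial M]$ is a multiple of $T_+$. This contradicts the continuity of $G^+$. $\square$

From now on, except in §4, we assume that $M$ is a $C^1$ submanifold.

**Lemma 1.2.** *$M$ is a hypersurface. Near each of its points, one side lies in $\Omega$ and the other in $U^+$.*

*Proof.* Let $c$ be the real codimension of $M$. The Lelong numbers of $T_+^s$ vanish, so this current gives no mass to sets of finite $2t$-dimensional Hausdorff measure. Thus $\dim M>2t$, that is, $c<2s$.

Suppose that some $x\in M$ has a neighborhood $B$ with $B-M\subset U^+$. Let $D$ be a small $c$-dimensional disk which meets $M$ only at $x$, transversally. We claim that $\partial D$ bounds a singular disk in $U^+$.

Since $f(U^+)=U^+$, we may replace $\partial D$ by $S:=f^n(\partial D)$. For large $n$ this is so close to $I^-$ that all the dilates $RS$, $R\ge1$, lie in $U^+-\Lambda^+$. The cone $\Lambda^+$ has real codimension $2s>c$, so $S$ bounds a singular disk $D'$ disjoint from $\Lambda^+$. By (ii), $RD'\subset U^+$ for large $R$, which proves the claim.

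We now have a singular $c$-sphere in $\mathbb C^k$ whose intersection number with $M$ is $1$ modulo $2$. As in [BK1, §2], this contradicts homotopy invariance, so no such $x$ exists. Each component of $B-M$ lies in $\Omega$ or in $U^+$, and at least one lies in $U^+$. The Lemma follows. $\square$

**§2. The normal multiplier.** Choose a $C^1$ function $\rho$ with $\Omega=\{\rho<0\}$, $U^+=\{\rho>0\}$, and $d\rho\ne0$ on $M$. If $M$ is $C^{1,\alpha}$, we take $\rho$ in that class. Then $\rho\circ f=a\rho$ for a positive continuous function $a$. We put $a_n:=\prod_{j<n}a\circ f^j$ and $\omega:=2\partial\rho$, so that $d\rho=\operatorname{Re}\omega$. Then
$$\rho\circ f^n=a_n\rho,\qquad \omega(f^nx)\,Df^n(x)=a_n(x)\,\omega(x)\quad(x\in M).\tag{2.1}$$

**Proposition 2.1.** *We have $\frac1n\log a_n\to\log d$ uniformly on $K\cap M$. In particular, if $p\in M$ is fixed by $f^n$, then $a_n(p)=d^n$, and $d^n$ is an eigenvalue of $Df^n(p)$.*

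We give the proof at the end of this section. The first two lemmas do not use smoothness. Lemma 2.2 is in the spirit of the Lyapunov exponent estimates of [BJ].

**Lemma 2.2.** *There is a constant $C$ such that $\int\log\|Df^n\|\,d\mu\ge n\log d-C$ for all $n$.*

*Proof.* The current $S:=T_+^{s-1}\wedge T_-^t$ is supported on $K^-$, and $|G^+-\log^+|z||\le C$ there. For $R\ge0$, the measure $\mu_R:=dd^c\max(G^+,R)\wedge S$ is a probability measure on $K^-\cap\{G^+=R\}$, and $\mu_0=\mu$.

Let $v:=\log\|Df^n\|$, a continuous psh function. Integration by parts gives
$$\int v\,d\mu_R-\int v\,d\mu=\int(R-G^+)^+\,dd^cv\wedge S,$$
which is convex in $R$. On $K^-$ we have $v\le(d^n-1)G^++C_n$. Thus $m(R):=\int v\,d\mu_R-(d^n-1)R$ is convex and bounded above, and so it is non-increasing.

By Euler's identity, $Df^n(z)z=d^nf^n(z)+O_n(|z|^{d^n-1})$. For large $R$, on the support of $\mu_R$ we have $|z|\le e^{R+C}$ and $|f^n(z)|\ge e^{d^nR-C}$. Hence $m(0)\ge\lim_{R\to\infty}m(R)\ge n\log d-2C$. $\square$

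**Lemma 2.3.** *Let $B$ be an open ball meeting $K$, and let $\psi$ be continuous and psh near $K\cap\bar B$. Then the maximum of $\psi$ over $K\cap\bar B$ is attained on $\partial B$ or on $\operatorname{supp}\mu$.*

*Proof.* Let $G:=\max(G^+,G^-)$ and $T:=dd^cG$. The functions $\max(G^+,G^--\varepsilon)-G^+$ and $G-G^-$ have disjoint supports. Letting $\varepsilon\to0$ gives Błocki's identity $(T-T_+)\wedge(T-T_-)=0$ (see [Bł]). By (iv), $T_+^{s+1}=T_-^{t+1}=0$ on $\mathbb C^k$, and $G=G^\mp$ on $K^\pm$. Therefore
$$T^k=T\wedge(T_+^s\wedge T_-^{t-1}+T_+^{s-1}\wedge T_-^t)-T_+^s\wedge T_-^t=\mu .$$

If the Lemma fails, we may assume that $\psi<0$ on $(K\cap\partial B)\cup(\bar B\cap\operatorname{supp}\mu)$, while $\psi(x)>0$ for some $x\in K\cap B$. Let $D:=(B\cap\{G<\varepsilon\})-\operatorname{supp}\mu$. If $\varepsilon$ and then $\eta>0$ are small, we have $\eta\psi\le G$ on $\partial D$. Since $T^k=0$ on $D$, the comparison principle [BT] gives $\eta\psi\le G$ on $D$. This is false at $x$. $\square$

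The set $M_1:=M\cap\{G^-\le1\}$ is compact, and $f(M_1)\subset M_1$. For $x\in M_1$ we put
$$r_n(x):=\operatorname{dist}\big(x,\{G^+\ge d^{-n}\}\big).$$
These continuous functions decrease uniformly to zero.

**Lemma 2.4.** *For each $\varepsilon>0$ we have $r_n\ge c_\varepsilon d^{-(1+\varepsilon)n}$ on $M_1$. On $\operatorname{supp}\mu$ we have $r_n\le Cd^{-n}$.*

*Proof.* By (i), $f^n$ maps $\bar B(x,r_n(x))$ into a compact set independent of $x$ and $n$. The Schwarz Lemma gives
$$|f^nz-f^nx|\le C\frac{|z-x|}{r_n(x)}\ \text{ on this ball},\qquad \|Df^n(x)\|\le\frac C{r_n(x)}.\tag{2.2}$$
Put $\beta_n:=-\log r_n-n\log d$. We claim that for some $C_1>0$:

(a) $\beta_{n+j}-\beta_n\le C_1$ on $M_1$, whenever $n\ge n(j)$;

(b) $\beta_{n+j}(x)-\beta_n(x)\le\beta_j(f^nx)+C_1$;

(c) $\int\beta_n\,d\mu\ge-C_1$.

For (a), let $\nu$ be the outward unit normal at $x$. The function $u(\zeta):=d^nG^+(x+r_n(x)\zeta)$ is subharmonic on the unit ball, with $0\le u\le1$. Since $M$ is $C^1$, $u$ vanishes where $\operatorname{Re}\langle\zeta,\nu\rangle\le-\eta_n$, with $\eta_n\to0$ independent of $x$. Comparison with harmonic measure in a half-ball gives $u(\zeta)\le C(|\zeta|+\eta_n)$. Now $u=d^{-j}$ at a point with $|\zeta|=r_{n+j}/r_n$, and (a) follows once $C\eta_n\le d^{-j}/2$.

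For (b), apply (2.2) to a point $z$ with $|z-x|=r_{n+j}(x)$ and $G^+(z)=d^{-n-j}$. Inequality (c) follows from (2.2) and Lemma 2.2.

Iterating (a) with a large fixed $j$ proves the first assertion. For the second, we show that $\beta_j\ge-5C_1$ on $\operatorname{supp}\mu$. Otherwise $\beta_j<-5C_1$ on a set $V$ of positive measure. By ergodicity, there is an $L$ for which $E:=\bigcup_{0\le i\le L-j}f^{-i}V$ has measure greater than $1/2$.

Let $n$ be large. If $f^nx\in E$, we apply (a), (b) and (a) on three consecutive intervals, and obtain $\beta_{n+L}(x)-\beta_n(x)\le-2C_1$. At all other points this difference is at most $C_1$. So $\int(\beta_{n+L}-\beta_n)\,d\mu\le-C_1/2$ for all large $n$, contradicting (c). $\square$

The first assertion of Lemma 2.4 implies that
$$G^+(z)\le C_\varepsilon\operatorname{dist}(z,M)^{1/(1+\varepsilon)}\quad\text{for $z$ near }K\cap M.\tag{2.3}$$
Next we pass from $\operatorname{supp}\mu$ to all of $K\cap M$.

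**Lemma 2.5.** *There is a constant $c>0$ such that $\min_{K\cap M}a_n\ge c\min_{\operatorname{supp}\mu}a_n$ for all $n$.*

*Proof.* Choose $\sigma>0$ with the following property. If $x\in K$ is within $\sigma$ of $M$ and $\nu$ is the unit vector along $\nabla\rho(x)$, then $C^{-1}\le d\rho(\nu)\le C$ on $B(x,2\sigma)$. Let $A$ be a constant, to be chosen below. Fix $n$, and for small $\tau>0$ put
$$\Theta(z):=-\log a_n(z)-\log\big(1+|\rho(z)|/\tau\big).$$
Let $x$ maximize $\Theta+A|z|^2$ on $K$. If $\tau$ is small enough, $x$ is within $\sigma$ of $M$. Let $B:=B(x,\sigma)$.

For $z\in K\cap\bar B$ we have $z-\tau\nu\in\Omega$, and $|\rho(z-\tau\nu)|$ is comparable to $\tau+|\rho(z)|$. Since $\Omega$ is pseudoconvex,
$$\psi(z):=\log\tau-\log\operatorname{dist}\big(f^n(z-\tau\nu),M\big)$$
is psh near $K\cap\bar B$. By (2.1), if $\tau$ is small depending on $n$, then $|\psi-\Theta|\le C_2$ on $K\cap\bar B$, with $C_2$ independent of $n$ and $A$. We choose $A$ so that $A\sigma^2>2C_2$.

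The function $|z|^2-|z-x|^2$ is pluriharmonic. Lemma 2.3, applied to $\psi+A(|z|^2-|z-x|^2)$, gives a point $z\in K$ lying on $\partial B$ or on $\operatorname{supp}\mu$, with
$$\Theta(z)+A|z|^2-A|z-x|^2\ge\Theta(x)+A|x|^2-2C_2 .$$
The choice of $x$ and $A$ excludes $z\in\partial B$, so $z\in\operatorname{supp}\mu$. Since $\Theta=-\log a_n$ on $K\cap M$, the Lemma follows. $\square$

*Proof of Proposition 2.1.* By (2.1), (2.2) and Lemma 2.4, we have $a_n\le C_\varepsilon d^{(1+\varepsilon)n}$ on $K\cap M$. By Lemma 2.5, it suffices to prove the lower bound at points $x\in\operatorname{supp}\mu$.

Let $j$ be large, and let $n:=\lceil(1+2\varepsilon)j\rceil$. Take $z$ with $G^+(z)=d^{-n}$ and $|z-x|=r_n(x)\le Cd^{-n}$. For $i\le j$, (2.2) and Lemma 2.4 give
$$|f^iz-f^ix|\le Cr_n(x)/r_j(x)\le C_\varepsilon d^{-\varepsilon j}.$$
Since $a$ is continuous, $a_j(x)\ge e^{-o(j)}a_j(z)$, uniformly in $x$. By (2.3), $\rho(f^jz)\ge c\,G^+(f^jz)^2=c\,d^{2(j-n)}$, while $\rho(z)\le Cd^{-n}$. Thus $a_j(z)\ge c\,d^{2j-n}\ge c'd^{(1-2\varepsilon)j}$. $\square$

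**§3. The interior of $K^+$.** Expansion normal to $M$ determines the dynamics in $\Omega$.

**Lemma 3.1.** *No orbit in $\Omega$ accumulates on $M$. There are only finitely many periodic points in $\Omega$, and they are all attracting. The Jacobian of $f$ has modulus less than one.*

*Proof.* By Proposition 2.1, we may replace $f$ by an iterate so that $a>2$ on $K\cap M$. For small $\varepsilon$, we then have $a>2$ on $K^+\cap\{G^-\le\varepsilon,\ |\rho|\le\varepsilon\}$. The compact set $\{G^-\le\varepsilon,\ \rho\le-\varepsilon\}$ is mapped into $\{\rho<-\eta\}$ for some $0<\eta<\varepsilon$.

Thus the bounded open set $D:=\{G^-<\varepsilon,\ \rho<-\eta\}$ satisfies $f(\bar D)\subset D$, and every orbit in $\Omega$ enters $D$. Since $D\ne\emptyset$ and the Jacobian is constant, this proves the first and last assertions.

Only finitely many components of $D$ meet $f(\bar D)$. If a component contains a periodic point, then some iterate maps it into a compact subset of itself. By the Earle–Hamilton theorem [EH], it contains exactly one periodic point, and that point is attracting. $\square$

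**§4. A relation among the multipliers.** In this section we make no smoothness assumption. Let $g$ be an even iterate of $f$, and put
$$\Phi_\lambda(z):=\det\big(\lambda-Dg(z)\big).$$
The following formula belongs to the family of Euler–Jacobi and Abel relations (see [Gr]). Treating $f$ and $f^{-1}$ together, as we do in the proof, is a device of Dinh [D].

**Proposition 4.1.** *For every $\lambda\in\mathbb C$ and every regular value $u$ of $z\mapsto z-g(z)$,*
$$\sum_{z-g(z)=u}\frac{\Phi_\lambda(z)}{\Phi_1(z)}=\lambda^t(\deg g)^s .$$

*Proof.* We may assume that $g=f^2$. Let
$$\Gamma:=\{(z,w):w=g(z)\}=\{(f^{-1}y,fy):y\in\mathbb C^k\}.$$
First we show that if $R_j\to\infty$ and $R_j^{-1}(f^{-1}y_j,fy_j)\to(z,w)$, then $(z,w)\in\Lambda^+\times\Lambda^-$. Since $\Lambda^+\cap\Lambda^-=\{0\}$, we have $\max(|fy|,|f^{-1}y|)\ge c|y|^2$ for large $y$. So $y_j=o(R_j)$. The top-degree part of $f$ takes the value $\lim R_j^{-d}y_j=0$ at $z$, so $z\in\Lambda^+$. In the same way $w\in\Lambda^-$.

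It follows that $\pi(z,w):=z-w$ satisfies $|(z,w)|\le C(1+|\pi|)$ on $\Gamma$. Thus $\pi:\Gamma\to\mathbb C^k$ is finite, and by (iii) its degree is $(\deg g)^s$. Write
$$\bigwedge_{i=1}^k(\lambda\,dz_i-dw_i)=\sum_{j=0}^k\lambda^j\varphi_j ,$$
where $\varphi_j$ has degree $j$ in $dz$ and degree $k-j$ in $dw$. The trace under $\pi$ of the holomorphic form $\varphi_j|_\Gamma$ is $h_j(u)\,du$, where $du:=du_1\wedge\dots\wedge du_k$ and $h_j$ is entire [Gr]. The sum in the Proposition is $\sum\lambda^jh_j(u)$.

Let $\chi$ be a smooth radial function of compact support with $\int\chi\,du\wedge d\bar u=1$. Fix $u_0$, and put $\Gamma_R:=R^{-1}(\Gamma-(u_0,0))$. The mean value property gives
$$h_j(u_0)=\int_{\Gamma_R}(\chi\circ\pi)\,\varphi_j\wedge\pi^*d\bar u .$$
For $R\ge1$ these integrals are taken over a fixed compact set. The currents $[\Gamma_R]$ have locally bounded mass, because their degree is constant.

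Any limit of $[\Gamma_R]$ as $R\to\infty$ is a positive closed current of bidimension $(k,k)$, supported on the $k$-dimensional variety $\Lambda^+\times\Lambda^-$. It is therefore a combination of currents of integration over the components of this variety. The factors have dimensions $t$ and $s$, so $\varphi_j$ vanishes on these components unless $j=t$. Hence $h_j=0$ for $j\ne t$. Taking $\lambda=1$, we find that $h_t$ is the degree of $\pi$. $\square$

For a fixed point $p$ of $g$, let $\mathcal I_p$ be the ideal of germs at $p$ generated by the components of $z-g(z)$.

**Corollary 4.2.** *Let $F$ be a set of fixed points of $g$ at which $1$ is not a multiplier. Suppose that $\Phi_\lambda\in\mathcal I_p$ at every other fixed point $p$. Then*
$$\sum_{q\in F}\Phi_\lambda(q)/\Phi_1(q)=\lambda^t(\deg g)^s.$$

*Proof.* We let $u\to0$ in Proposition 4.1. Near $p\notin F$, write $\Phi_\lambda=\sum\phi_i\cdot(z-g(z))_i$. The solutions near $p$ contribute $\sum_iu_i\sum_z\phi_i(z)/\Phi_1(z)$. The inner sums are traces of holomorphic forms, so they are bounded, and this contribution tends to zero. $\square$

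**§5. Multiple fixed points.** We return to the assumption that $M$ is $C^1$.

**Proposition 5.1.** *Let $p\in M$ be a fixed point of $g=f^n$, and let $\lambda=d^n$. Suppose that $s=1$, or that $M$ is $C^{1,\alpha}$, or that $k=3$. Then $\Phi_\lambda\in\mathcal I_p$.*

If $1$ is not an eigenvalue of $Dg(p)$, then $\mathcal I_p$ is the maximal ideal $\mathfrak m$, and this is Proposition 2.1. So we suppose that $1$ is an eigenvalue, with generalized eigenspace $V$. Since $p$ is an isolated fixed point, $\mathfrak m^{N_0}\subset\mathcal I_p$ for some $N_0$.

The hyperplane $H:=\ker\omega(p)$ is invariant, and $Dg(p)$ acts on the quotient by $\lambda$. Thus $V\subset H$. We take linear coordinates $(\zeta,y)\in V\oplus V'$ centered at $p$, where $V'$ is the invariant complement of $V$.

Fix a large integer $N>N_0$. There is a polynomial graph $\Sigma(\zeta)=(\zeta,Y(\zeta))$, tangent to $V$, such that
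$$g\circ\Sigma=\Sigma\circ\gamma+O(|\zeta|^N),\tag{5.1}$$
where $\gamma$ is the $\zeta$-component of $g\circ\Sigma$. It is found degree by degree. Since $Dg(p)|_V$ is unipotent, the linear operator to be inverted at each step has eigenvalues $\alpha'-1\ne0$, with $\alpha'$ an eigenvalue on $V'$. Because $\mathfrak m^{N_0}\subset\mathcal I_p$, the germ $\gamma-\mathrm{id}$ cannot vanish to order greater than $N_0$.

*Proof of Proposition 5.1 in the case $s=1$.* We show that $V\ne0$ is impossible. The function $G^+$ is positive and pluriharmonic on $U^+$, and it vanishes on $M$. Rescale it about points $z\in U^+$ tending to $p$, using $\operatorname{dist}(z,M)$ as the unit of length and $G^+(z)$ as the unit of height. By Harnack's inequality and the Carleson estimate [JK], every limit is a positive harmonic function on a half-space with zero boundary values. Such a function is linear. Hence $\ker\partial G^+(z)\to H$ as $z\to p$ in $U^+$.

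The leaves of the foliation $\ker\partial G^+$ lie in level sets of $G^+$, so they cannot reach $M$. The leaves through points near $p$ therefore contain graphs of small slope over a fixed ball in $H$. A limit of these graphs is a complex hypersurface $L\subset M$ through $p$.

The germ of $L$ is unique. Indeed, the difference of two such graph functions vanishes at $p$ and takes its values in a proper double sector, so it vanishes identically by the open mapping theorem. Thus $L$ is invariant, and we may carry out the construction (5.1) inside $L$, in local coordinates on $L$.

Since $L\subset K^+$, the iterates $g^j$ are uniformly bounded on $L$ near $p$. So the Taylor coefficients of $\gamma^j$ of order less than $N$ are bounded in $j$. The unipotent linear part of $\gamma$ must then be the identity. The lowest-order term of $\gamma-\mathrm{id}$, which has order at most $N_0$, is multiplied by $j$ in $\gamma^j-\mathrm{id}$. This is a contradiction. $\square$

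In the other two cases, $\lambda$ is a simple eigenvalue. If $k=3$, the eigenvalues are $\lambda$, $1$, and a number of modulus less than one, by Lemma 3.1.

If $M$ is $C^{1,\alpha}$, then (2.3) gives $G^+(p+v)\le C|v|^{1+\alpha/2}$ for small $v\in H$. The iterates $g^j$ are then uniformly bounded on the balls of radius $c\lambda^{-j/(1+\alpha/2)}$ in $p+H$. By the Cauchy estimates, the eigenvalues on $H$ have modulus less than $\lambda$.

Since $\lambda$ is simple, we can solve degree by degree for a polynomial vector $X(\zeta)$ and a polynomial $\kappa(\zeta)$ with $\omega(p)X(0)=1$, $\kappa(0)=\lambda$, and
$$Dg(\Sigma(\zeta))\,X(\zeta)=\kappa(\zeta)\,X(\gamma(\zeta))+O(|\zeta|^N).\tag{5.2}$$
Put $\ell:=\log(\kappa/\lambda)$. Let $\mathcal J$ be the ideal of germs on $V$ generated by the components of $\zeta-\gamma(\zeta)$ and the monomials of degree $N_0$.

**Lemma 5.2.** *If $\ell\in\mathcal J$, then $\Phi_\lambda\in\mathcal I_p$.*

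*Proof.* Let $y':=y-Y(\zeta)$. The components of $y'-y'\circ g$ lie in $\mathcal I_p$. By (5.1), modulo $\mathfrak m^N$ this vector is an invertible matrix times $y'$. So the components of $y'$ lie in $\mathcal I_p$, and then so do those of $\zeta-\gamma(\zeta)$. It thus suffices to show that $\Phi_\lambda\circ\Sigma\in\mathcal J$.

Modulo $\mathcal J$ we have $X\circ\gamma\equiv X$ and $\kappa\equiv\lambda$. So (5.2) gives $(\lambda-Dg\circ\Sigma)X\equiv0$. Now multiply by the adjugate matrix and use $X(0)\ne0$. $\square$

*Proof of Proposition 5.1 in the case where $M$ is $C^{1,\alpha}$.* We may assume that $\alpha<1$. Let $J:=2N_0+1$, and take $N$ with $N\alpha/(1+\alpha)\ge J$.

First we show that $\Sigma$ has high contact with $M$. Fix $1<\lambda'<\lambda$. Choose $1<b\le2$ with $b^N<\lambda'$, and a Hermitian norm on $V$ with $|\gamma(\zeta)|\le b|\zeta|$ near $0$. Let $m(r):=\sup_{|\zeta|\le r}|\rho\circ\Sigma|$. By (2.1) and (5.1), $m(r)\le m(br)/\lambda'+Cr^N$ for small $r$. Hence
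$$\rho(\Sigma(\zeta))=O(|\zeta|^N).\tag{5.3}$$

Put $\theta(\zeta):=\arg\big(\omega(\Sigma(\zeta))X(\zeta)\big)$. This function is Hölder continuous, and $\theta(0)=0$. We apply (2.1) at a point of $M$ nearest to $\Sigma(\zeta)$, use (5.1)–(5.3), and take arguments. This gives
$$\operatorname{Im}\ell+\theta\circ\gamma-\theta=O(|\zeta|^{\alpha N}).\tag{5.4}$$

Next we show that $\theta$ is nearly pluriharmonic. This is a quantitative form of a familiar property of complex curves in pseudoconvex boundaries (compare [BF]). Let $\Delta\subset\{|\zeta|\le r\}$ be a round disk in a complex line, with center $\zeta_0$. Let $h$ be holomorphic on $\Delta$, with $\operatorname{Im}h=\theta$ on $\partial\Delta$ and $\operatorname{Re}h(\zeta_0)=0$. By Privalov's theorem, $h$ is continuous on $\bar\Delta$ and $h=O(r^\alpha)$.

Put $v:=\pm ie^{-h}X$, so that $\operatorname{Re}(\omega v)=0$ on $\partial\Delta$, where $\omega$ is evaluated along $\Sigma$. Define $\tau$ by $\tau^{1+\alpha}=r^N$, and consider the analytic disk
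$$\Psi:=\Sigma+\tau(v-A\tau^\alpha X).$$
By (5.3), for small $r$,
$$\rho\circ\Psi=\tau\operatorname{Re}(\omega v)-A\tau^{1+\alpha}\operatorname{Re}(\omega X)+O(\tau^{1+\alpha}),$$
where the implied constant does not depend on $A$. For a large fixed $A$, this is negative on $\partial\Delta$. So the subharmonic function $G^+\circ\Psi$ vanishes on $\partial\Delta$, and hence on $\Delta$. Thus $\rho(\Psi(\zeta_0))\le0$, which gives $\operatorname{Re}(\omega v)(\zeta_0)\le C\tau^\alpha$. Using both signs, we obtain
$$\big|\theta(\zeta_0)-\text{mean of $\theta$ on }\partial\Delta\big|\le Cr^J.\tag{5.5}$$

Now let $\theta_r(\zeta):=\theta(r\zeta)$, and let $\chi$ be a smooth radial function of integral one, supported in $\{|\zeta|<1/4\}$. By (5.5), $\theta_r*\chi=\theta_r+O(r^J)$ on $\{|\zeta|<3/4\}$.

For a vector $\xi$, the derivative $\chi_{\xi\bar\xi}$ is circularly symmetric and has integral zero on every line parallel to $\xi$. So (5.5) also gives $dd^c(\theta_r*\chi)=O(r^J)$. Thus, near $0$, each derivative of $\theta_r*\chi*\chi$ is bounded, and each derivative involving both $\zeta$ and $\bar\zeta$ is $O(r^J)$.

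We expand $\theta_r*\chi*\chi$ to order $J$ on $\{|\zeta|\le r\}$ and undo the scaling. This gives a holomorphic polynomial $P_r$ with
$$\theta=\operatorname{Im}P_r+O(r^J)\quad\text{on }\{|\zeta|\le r^2\}.$$

The holomorphic function $E_r:=\ell+P_r\circ\gamma-P_r$ vanishes at $0$. By (5.4), $\operatorname{Im}E_r=O(r^J)$ on $\{|\zeta|\le r^2/2\}$. Its Taylor coefficients of order less than $N_0$ are therefore $O(r^{J-2N_0})$, and they tend to zero with $r$. But $E_r\equiv\ell$ modulo $\mathcal J$, and the quotient by $\mathcal J$ is finite-dimensional. So $\ell\in\mathcal J$, and Lemma 5.2 applies. $\square$

*Proof of Proposition 5.1 in the case $k=3$.* Here $V$ is a line. After scaling, $\gamma(\zeta)=\zeta-\zeta^{m+1}/m+\cdots$ with $1\le m<N_0$, and $\mathcal J=(\zeta^{m+1})$.

By the center manifold theorem [Sh], there is a locally invariant real surface $W$ of class $C^N$ tangent to $V$. Its Taylor coefficients are determined by the same recursion as those of $Y$, so $W$ agrees with $\Sigma$ up to $O(|\zeta|^N)$. In terms of $w=\zeta^{-m}$, the map $g|_W$ is $w\mapsto w+1+O(|\zeta|)$.

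For large $R$, let $z_j\in W$ be the orbit which starts at $\zeta_0=(iR)^{-1/m}$. Then $w_j=iR+j+O(jR^{-1/m})$. So the orbit stays within $o(1)$ of $p$ as $R\to\infty$, and it converges to $p$. It lies in $K^+$, and by Lemma 3.1 it lies in $M$.

Put $\theta_j:=\arg(\omega(z_j)X(\zeta_j))$. Since $\omega$ is continuous, $\theta_j=o(1)$ uniformly in $j$. By (2.1) and (5.2),
$$\theta_j-\theta_{j+1}=\operatorname{Im}\ell(\zeta_j)+O(|\zeta_j|^N).$$
Summing, we find that $\sum_{j<xR}\operatorname{Im}\ell(\zeta_j)\to0$ as $R\to\infty$, for each $x>0$.

Suppose that $\ell=b\zeta^q+\cdots$ with $b\ne0$ and $1\le q\le m$. Then this sum equals
$$R^{1-q/m}\Big(\int_0^x\operatorname{Im}\big(b\,(i+\tau)^{-q/m}\big)\,d\tau+o(1)\Big).$$
So $b(i+\tau)^{-q/m}$ is real for all $\tau>0$, which is absurd. Thus $\ell\in\mathcal J$, and Lemma 5.2 applies. $\square$

**§6. Proof of the Theorem.** Suppose that $M=J^+$ is smooth in one of the senses excluded by the Theorem. In case (3), Lemma 1.1 shows that $M$ has no boundary. If $k=2$ then $s=1$. So in every case one of the hypotheses of Proposition 5.1 holds.

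By Lemma 3.1, there is an even iterate $g$ of $f$, of degree $e$, which fixes all the periodic points of $\Omega$. Let $F$ be the finite set of these points. Let $\alpha_1(q),\dots,\alpha_k(q)$ be the eigenvalues of $Dg(q)$ for $q\in F$. They satisfy $0<|\alpha_i(q)|<1$.

Every fixed point of $g^n$ outside $F$ lies on $M$. By Proposition 5.1, we may apply Corollary 4.2 to $g^n$ with $\lambda=e^n$. After dividing by $\lambda^k$, we obtain
$$\sum_{q\in F}\ \prod_{i=1}^k\frac{1-(\alpha_i(q)/e)^n}{1-\alpha_i(q)^n}=1\qquad\text{for all }n\ge1 .$$
Letting $n\to\infty$, we see that $F$ is a single point. Put $A:=\max|\alpha_i|$, so that $0<A<1$. Expanding the product gives
$$\alpha_1^n+\dots+\alpha_k^n=O\big(A^{2n}+(A/e)^n\big)=o(A^n).$$

On the other hand, there is a sequence $n\to\infty$ along which $(\alpha_i/|\alpha_i|)^n\to1$ for every $i$. Along it, $A^{-n}\sum\alpha_i^n$ tends to the number of eigenvalues of modulus $A$, which is at least one. This contradiction proves the Theorem. $\square$

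## References

[BF] E. Bedford and J.E. Fornæss, Domains with pseudoconvex neighborhood systems. Invent. Math. 47 (1978), 1–27.

[BJ] E. Bedford and M. Jonsson, Dynamics of regular polynomial endomorphisms of $\mathbb C^k$. Amer. J. Math. 122 (2000), 153–212.

[BK1] E. Bedford and K. Kim, No smooth Julia sets for polynomial diffeomorphisms of $\mathbb C^2$ with positive entropy. arXiv:1506.01456.

[BK2] E. Bedford and K. Kim, Julia sets for polynomial diffeomorphisms of $\mathbb C^2$ are not semianalytic. arXiv:1703.04168.

[BT] E. Bedford and B.A. Taylor, A new capacity for plurisubharmonic functions. Acta Math. 149 (1982), 1–40.

[Bł] Z. Błocki, Equilibrium measure of a product subset of $\mathbb C^n$. Proc. Amer. Math. Soc. 128 (2000), 3595–3599.

[CD] S. Cantat and R. Dujardin, Some rigidity results for polynomial automorphisms of $\mathbb C^2$. arXiv:2411.10339.

[D] T.-C. Dinh, Decay of correlations for Hénon maps. Acta Math. 195 (2005), 253–264.

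[DS1] T.-C. Dinh and N. Sibony, Super-potentials of positive closed currents, intersection theory and dynamics. Acta Math. 203 (2009), 1–82.

[DS2] T.-C. Dinh and N. Sibony, Rigidity of Julia sets for Hénon type maps. J. Mod. Dyn. 8 (2014), 499–548.

[EH] C. Earle and R. Hamilton, A fixed point theorem for holomorphic mappings. Proc. Sympos. Pure Math. 16 (1970), 61–65.

[FM] S. Friedland and J. Milnor, Dynamical properties of plane polynomial automorphisms. Ergodic Theory Dynam. Systems 9 (1989), 67–99.

[Gr] P. Griffiths, Variations on a theorem of Abel. Invent. Math. 35 (1976), 321–390.

[GS] V. Guedj and N. Sibony, Dynamics of polynomial automorphisms of $\mathbb C^k$. Ark. Mat. 40 (2002), 207–243.

[JK] D. Jerison and C. Kenig, Boundary behavior of harmonic functions in non-tangentially accessible domains. Adv. Math. 46 (1982), 80–147.

[Sh] M. Shub, Global stability of dynamical systems. Springer, New York, 1987.

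[Si] N. Sibony, Dynamique des applications rationnelles de $\mathbb P^k$. Panoramas et Synthèses 8 (1999), 97–185.

[V] G. Vigny, Rigidity of the Julia set for Hénon–Sibony maps. arXiv:2605.20935.
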